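\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\U{{\bf U}}
\def\Q{{\bf Q}}
\def\ep{\varepsilon}
\def\ol{\overline}
\def\hb{\hfill$\blacksquare$}

\title{A short proof of the existence of two elliptic closed geodesics on positively curved Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of the following theorem of Duan. If a Finsler sphere $(S^n,F)$ with reversibility $\lambda$ and flag curvature $\left(\frac{\lambda}{1+\lambda}\right)^2<K\le 1$ has only finitely many prime closed geodesics, then two of them are elliptic, each with a Floquet multiplier that is not a root of unity. A strict inequality between degrees of critical modules and mean indices replaces the normal form and splitting number computations, and Bott's formula with Dirichlet's approximation theorem replaces the common index jump theorem. The argument also shows that the two geodesics have irrational mean indices.}
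\end{abstract}

\section{Introduction and main result}

Let $F$ be a Finsler metric on $S^n$, $n\ge2$, and let $c:S^1=\R/\Z\to S^n$ be a closed geodesic, always assumed non-constant. Its iterates are $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not a higher iterate of another closed geodesic. Closed geodesics that differ by a shift of the parameter are identified. We write $i(c)$ for the Morse index, $\hat i(c)=\lim_{m\to\infty} i(c^m)/m$ for the {\it mean index}, $P_c\in{\rm Sp}(2n-2)$ for the linearized Poincar\'e map, and $\nu(c)=\dim\ker(P_c-I)$ for the nullity. Let $e(P_c)$ be the number of eigenvalues of $P_c$ on the unit circle $\U$, counted with algebraic multiplicity. This number is even, and $c$ is {\it elliptic} when it equals $2n-2$.

Katok \cite{Kat} constructed Finsler spheres with finitely many prime closed geodesics. In his examples all of them are elliptic, and one asks how much of this is forced by finiteness. On $S^2$ there are always two prime closed geodesics, by Bangert and Long \cite{BaL}, and two are irrationally elliptic if their total number is finite, by Long and Wang \cite{LoW}. In higher dimensions, elliptic closed geodesics were found under curvature pinching by Ballmann, Thorbergsson and Ziller \cite{BTZ} for Riemannian metrics and by Rademacher \cite{Rad4} for Finsler metrics. In the Finsler case the pinching involves the {\it reversibility} $\lambda=\max\{F(-X)\mid F(X)=1\}$ of \cite{Rad3}. Wang \cite{Wan1} obtained one closed geodesic of the kind described in the next theorem, and Duan \cite{Dua} obtained two.

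\medskip

{\bf Theorem 1.1.} (Duan) {\it Suppose that the flag curvature of $(S^n,F)$ satisfies $\left(\frac{\lambda}{1+\lambda}\right)^2<K\le1$. Then either there are infinitely many prime closed geodesics, or there are two elliptic prime closed geodesics, each of whose linearized Poincar\'e maps has an eigenvalue $e^{\sqrt{-1}\theta}$ with $\theta/\pi\notin\Q$.}

\medskip

The purpose of this paper is to give a simpler proof. It yields the following slightly more precise statement.

\medskip

{\bf Theorem 1.2.} {\it Suppose that $(S^n,F)$ has finitely many prime closed geodesics and that $i(c)\ge n-1$ for every closed geodesic $c$. Then at least two prime closed geodesics are elliptic and have irrational mean index.}

\medskip

The proof in \cite{Dua} uses Long's normal forms, precise iteration formulae and tables of splitting numbers \cite{Lon}, the common index jump theorem of Long and Zhu \cite{LoZ}, and a symmetry between two index jumps. Later extensions and variants \cite{HaW,Wan3,DQX} rely on the same tools. None of them is needed here. Our proof rests on the observation that, when there are finitely many prime closed geodesics, every degree $j$ in which $c^m$ has a non-zero critical module satisfies
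$$ j<m\,\hat i(c)+n-1, $$
with a gap of at least $1$ unless $c$ is elliptic. Consequently, if $m\,\hat i(c)$ is close to an integer $d$, then $c^m$ can reach the degree $d+n-1$ only if $c$ is elliptic and $m\,\hat i(c)-d>0$. This difference vanishes for geodesics of rational mean index, and we can make it non-positive for any one prescribed geodesic. A single Morse-theoretic count then produces both geodesics at once.

We keep the classical inputs of \cite{Dua}: Rademacher's index estimate, Morse theory on the free loop space, and a theorem of Hingston. The plan of combining recurrence of indices with the Morse inequalities and Hingston's theorem comes from \cite{Wan1,Dua}. The simultaneous approximation in Claim 1, and its use in detecting irrational mean indices, go back to \cite{LoZ}; see also \cite{Wan2} and the index recurrence theorem in \cite{GiG}. Viewing Hingston's hypothesis as the equality case of a mean index bound is familiar from the theory of symplectically degenerate maxima \cite{GHHM}.

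Throughout, $\N=\{1,2,\ldots\}$, $\{x\}\in[0,1)$ is the fractional part of $x$, and homology has rational coefficients.

\section{Index iteration from Bott's formula}

Let $c$ be a closed geodesic, prime or not. Along $c$ we use the inner product $g_{\dot c}$, the covariant derivative $X'$ and the curvature operator $R$. Thus $P_c$ is the period map $(X(0),X'(0))\mapsto(X(1),X'(1))$ of the Jacobi equation $X''+RX=0$ for normal fields. For $\alpha\in\R/\Z$, let $I_c(\alpha)$ and $N_c(\alpha)$ be the index and the nullity of the Hermitian form
\begin{equation}\label{form}
\int_0^1\left(|X'|^2-\langle RX,X\rangle\right)dt
\end{equation}
on complex normal fields with $X(t+1)=e^{2\pi\sqrt{-1}\alpha}X(t)$. Then $I_c(0)=i(c)$ and $N_c(\alpha)=\dim_\C\ker(P_c-e^{2\pi\sqrt{-1}\alpha}I)$. We use two facts from Bott \cite{Bot} (see also Chapter 4 of \cite{Rad2}):
\begin{gather}
i(c^m)=\sum_{j=0}^{m-1}I_c(j/m),\label{bott}\\
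I_c(\alpha)\le I_c(\beta)\le I_c(\alpha)+N_c(\alpha)\quad\text{for all $\beta$ sufficiently near $\alpha$}.\label{jump}
\end{gather}
The second holds because the eigenvalues of the operator $X\mapsto-X''-RX$ depend continuously on $\alpha$. It is therefore valid for any periodic symmetric $R$.

By (\ref{jump}), $I_c$ is an integer-valued step function, locally constant off the finite set
$$ A_c=\{\alpha\in[0,1)\mid N_c(\alpha)>0\}. $$
By (\ref{bott}),
\begin{equation}\label{mean}
\hat i(c)=\int_0^1I_c(\alpha)\,d\alpha\ \in\ \Z+\sum_{\alpha\in A_c}\Z\alpha .
\end{equation}
If $i(c)>0$, then $I_c>0$ near $0$, and so $\hat i(c)>0$.

The next two lemmas are known in substance (cf.\ Theorems 2.2 and 4.3 of \cite{LoZ}). We prove them directly. Counting eigenvalues on $\U$ through the jumps of $I_c$ is the method of \cite{BTZ}.

\medskip

{\bf Lemma 2.1.} {\it Every closed geodesic $c$ satisfies $i(c)+\nu(c)\le\hat i(c)+\frac12e(P_c)$.}

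\medskip

{\bf Proof.} By (\ref{mean}) there is $\alpha\in(0,1)\setminus A_c$ with $I_c(\alpha)\le\hat i(c)$. Replace $R$ by $R+\ep I$, which lowers all eigenvalues of the operator by $\ep$. For small $\ep>0$, the form (\ref{form}) becomes non-degenerate at $0$ and at $\alpha$, with indices $i(c)+\nu(c)$ and $I_c(\alpha)$ respectively. By (\ref{jump}), the index changes across any point by at most the nullity at that point. Hence the new period map has at least $i(c)+\nu(c)-I_c(\alpha)$ eigenvalues, counted with multiplicity, on each of the two open arcs of $\U$ joining $1$ to $e^{2\pi\sqrt{-1}\alpha}$. This map tends to $P_c$ as $\ep\to0$. Since $\U$ is closed, $e(P_c)\ge2\left(i(c)+\nu(c)-I_c(\alpha)\right)$. \hb

\medskip

{\bf Lemma 2.2.} {\it The function $\rho_c(m)=i(c^m)-m\,\hat i(c)$ is bounded on $\N$. If $m$ runs through a sequence along which $m\alpha\to0$ in $\R/\Z$ for all $\alpha\in A_c$, then $\rho_c(m+l)\to\rho_c(l)$ for each $l\in\N$.}

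\medskip

{\bf Proof.} On $[0,1)$, the function $I_c$ is a linear combination of the constant $1$ and the indicator functions of $[0,\alpha)$ and $[0,\alpha]$, with $\alpha\in A_c$. For these three kinds of function $f$, the quantity $\sum_{j=0}^{m-1}f(j/m)-m\int_0^1f$ equals $0$, $\{-m\alpha\}$ and $1-\{m\alpha\}$ respectively. So (\ref{bott}) and (\ref{mean}) give
$$ \rho_c(m)=\sum_{\alpha\in A_c}h_\alpha(m\alpha), $$
where each $h_\alpha:\R/\Z\to\R$ is bounded and is continuous away from $0$. If $\alpha$ is irrational, then $h_\alpha$ is continuous at $l\alpha$. If $\alpha$ is rational, then eventually $m\alpha=0$ in $\R/\Z$. In both cases $h_\alpha(m\alpha+l\alpha)\to h_\alpha(l\alpha)$. \hb

\section{Proof of Theorems 1.1 and 1.2}

We work under the hypothesis of Theorem 1.2:

\medskip

{\bf (FCG)} {\it The prime closed geodesics of $(S^n,F)$ are $c_1,\ldots,c_q$, and $i(c_k^m)\ge n-1$ for all $k$ and $m$.}

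\medskip

Here $q\ge1$ by the Lyusternik--Fet theorem, and $\hat i(c_k)>0$ by Section 2. Let $E$ be the energy functional on the free loop space $\Lambda$ of $S^n$, let $\Lambda^0$ be the set of constant loops, and put $\Lambda(c)=\{\gamma\in\Lambda\mid E(\gamma)<E(c)\}$. The critical modules, Morse-type numbers and Betti numbers are
\begin{gather*}
\ol C_j(E,c)=H_j\left((\Lambda(c)\cup S^1\cdot c)/S^1,\ \Lambda(c)/S^1\right),\\
M_j=\sum_{k=1}^q\sum_{m\ge1}\dim\ol C_j(E,c_k^m),\qquad b_j=\dim H_j(\Lambda/S^1,\Lambda^0/S^1).
\end{gather*}
Under (FCG) every orbit $S^1\cdot c_k^m$ is an isolated critical orbit, and the following standard results apply.

\medskip

{\bf (A)} (Gromoll--Meyer theory \cite{GrM,Rad2}; see Proposition 2.1 and Lemma 5.2 of \cite{Wan1}.) {\it The space $\ol C_j(E,c)$ is finite dimensional, and it vanishes unless $i(c)\le j\le i(c)+\nu(c)$. There is $T\in\N$ such that, for all $k$ and $j$, the parity of $i(c_k^m)$ and the number $\dim\ol C_{i(c_k^m)+j}(E,c_k^m)$ are $T$-periodic in $m$.}

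\medskip

{\bf (B)} (Morse inequalities and Betti numbers \cite{Rad1,Rad2}; see Theorems 3.1 and 3.2 of \cite{Wan1}.) {\it For every $D\in\N$ we have $\sum_{j\le D}(-1)^{D-j}(M_j-b_j)\ge0$. Moreover,
$$ \sum_jb_jz^j=z^{n-1}\left(\frac1{1-z^2}+\frac{z^s}{1-z^s}\right), $$
where $s=n-1$ for odd $n$ and $s=2(n-1)$ for even $n$.}

\medskip

{\bf (C)} (Hingston, Proposition 1 of \cite{Hin}; for Finsler metrics, Theorem 4.2 of \cite{Wan1}.) {\it Let $g$ be a closed geodesic, prime or not, all of whose iterates lie on isolated critical orbits. If $\ol C_{i(g)+\nu(g)}(E,g)\ne0$ and
$$ i(g^r)+\nu(g^r)\le r\left(i(g)+\nu(g)\right)-(r-1)(n-1)\qquad\text{for all }r\in\N, $$
then there are infinitely many prime closed geodesics.}

\medskip

In \cite{Wan1} the homological hypothesis of (C) is that the local homology of the characteristic manifold of $g$ is non-zero in degree $\nu(g)$. Ours implies it, since $\ol C_{i(g)+\nu(g)}(E,g)$ is a subspace of that group by Proposition 2.1 of \cite{Wan1}.

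We first rewrite (B) in a form that does not depend on the parity of $n$. Put
$$ S(D)=\sum_{j\le D}(-1)^{j-n+1}M_j,\qquad
\hat\chi_k=\frac1T\sum_{m=1}^T\sum_j(-1)^{j-n+1}\dim\ol C_j(E,c_k^m),\qquad B=\frac12+\frac1s . $$
Since $b_j=0$ for $j\equiv n\pmod 2$, the Morse inequalities read
\begin{equation}\label{morse}
S(D)\le\sum_{j\le D}b_j\quad\text{if $D-n$ is even},\qquad
S(D)\ge\sum_{j\le D}b_j\quad\text{if $D-n$ is odd}.
\end{equation}
By (A) and Lemma 2.2, the critical modules of $c_k^m$ have bounded total dimension and lie in degrees at bounded distance from $m\,\hat i(c_k)$. Up to a bounded error, $S(D)$ is thus the full contribution of the iterates with $m\le D/\hat i(c_k)$, so that $S(D)=D\sum_k\hat\chi_k/\hat i(c_k)+O(1)$. As $\sum_{j\le D}b_j=BD+O(1)$, (\ref{morse}) gives Rademacher's mean index identity \cite{Rad1,Rad2}:
\begin{equation}\label{identity}
\sum_{k=1}^q\frac{\hat\chi_k}{\hat i(c_k)}=B .
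\end{equation}

The following is the inequality announced in the introduction.

\medskip

{\bf Lemma 3.1.} {\it If $\ol C_j(E,c_k^m)\ne0$, then $j<m\,\hat i(c_k)+n-1$. If in addition $c_k$ is not elliptic, then $j\le m\,\hat i(c_k)+n-2$.}

\medskip

{\bf Proof.} Let $g=c_k^m$, so that $\hat i(g)=m\,\hat i(c_k)$ and $e(P_g)=e(P_{c_k})$. By (A) and Lemma 2.1,
$$ j\le i(g)+\nu(g)\le\hat i(g)+\tfrac12e(P_{c_k})\le\hat i(g)+n-1 . $$
This proves the second assertion. If the first fails, then equality holds throughout. In that case $\ol C_{i(g)+\nu(g)}(E,g)\neq0$, and Lemma 2.1 applied to $g^r$ gives
$$ i(g^r)+\nu(g^r)\le r\,\hat i(g)+n-1=r\left(i(g)+\nu(g)\right)-(r-1)(n-1) $$
for all $r\in\N$. Now (C) contradicts (FCG). \hb

\medskip

{\bf Proof of Theorem 1.2.} Suppose that the conclusion fails. After renumbering, we may assume that
\begin{equation}\label{contra}
\text{for each $k\ge2$, either $\hat i(c_k)\in\Q$ or $c_k$ is not elliptic.}
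\end{equation}

{\bf Claim 1:} {\it There is a sequence of tuples $(d,m_1,\ldots,m_q)\in s\N\times(T\N)^q$ with $d\to\infty$, along which
\begin{equation}\label{approx}
\ep_k:=m_k\,\hat i(c_k)-d\to0,\qquad m_k\alpha\to0\ \text{ in }\R/\Z\qquad(1\le k\le q,\ \alpha\in A_{c_k}),
\end{equation}
and in addition $\ep_1\le0$.}

\medskip

By Dirichlet's theorem on simultaneous approximation, there is a sequence $d\to\infty$ in $s\N$ along which the finitely many numbers $d/(T\hat i(c_k))$ and $d\alpha/\hat i(c_k)$, with $1\le k\le q$ and $\alpha\in A_{c_k}$, all tend to $0$ in $\R/\Z$. Let $m_k$ be a multiple of $T$ nearest to $d/\hat i(c_k)$. Then $m_k-d/\hat i(c_k)\to0$, which gives (\ref{approx}).

If $\ep_1\le0$ infinitely often, pass to a subsequence. Otherwise choose a subsequence along which $\ep_1$ decreases and $d$ at least doubles at each step, and subtract each tuple from the next. The differences still satisfy (\ref{approx}) and $d\to\infty$, and they have $\ep_1<0$. In either case the $m_k$ are eventually positive, by (\ref{approx}). This proves Claim 1.

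\medskip

{\bf Claim 2:} {\it For every tuple far enough along this sequence, and every $k$, the critical modules of $c_k^m$ lie in degrees $<d+n-1$ if $m\le m_k$, and in degrees $\ge d+n-1$ if $m>m_k$.}

\medskip

Let $m\le m_k$ and $\ol C_j(E,c_k^m)\ne0$. If $\hat i(c_k)$ is rational, then $\ep_k$ takes values in a discrete subgroup of $\R$, so it eventually vanishes. Hence, if $k=1$ or $\hat i(c_k)\in\Q$, we have $\ep_k\le0$, and Lemma 3.1 gives
$$ j<d+\ep_k+n-1\le d+n-1 . $$
For every other $k$, the geodesic $c_k$ is not elliptic by (\ref{contra}). Lemma 3.1 then gives $j\le d+\ep_k+n-2<d+n-1$ as soon as $\ep_k<1$.

For $m=m_k+l$ with $l\ge1$, consider the integer
$$ i(c_k^{m_k+l})-d=\ep_k+l\,\hat i(c_k)+\rho_{c_k}(m_k+l). $$
Since $\hat i(c_k)>0$ and the other two terms on the right are bounded, it is at least $n-1$ for all $l\ge l_0$, where $l_0$ does not depend on the tuple. For each of the finitely many $l<l_0$, Lemma 2.2 and (\ref{approx}) show that it converges to, and hence eventually equals,
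$$ l\,\hat i(c_k)+\rho_{c_k}(l)=i(c_k^l)\ge n-1 . $$
In view of (A), this proves Claim 2.

\medskip

By Claim 2, $S(d+n-2)$ is exactly the full contribution of the iterates $c_k^m$ with $m\le m_k$. Since $T$ divides each $m_k$, (A), (\ref{identity}) and (\ref{approx}) give
$$ S(d+n-2)=\sum_{k=1}^qm_k\hat\chi_k=\sum_{k=1}^q(d+\ep_k)\frac{\hat\chi_k}{\hat i(c_k)}=Bd+o(1). $$
On the other hand, $d$ is a multiple of the even number $s$, so (\ref{morse}) and the series in (B) give
$$ S(d+n-2)\le\sum_{j<d+n-1}b_j=\frac d2+\left(\frac ds-1\right)=Bd-1 . $$
This contradiction proves Theorem 1.2. \hb

\medskip

{\bf Proof of Theorem 1.1.} Under the pinching condition, every closed geodesic satisfies $i(c)\ge n-1$, by Theorem 3 and Lemma 3 of Rademacher \cite{Rad3}. If there are only finitely many prime closed geodesics, Theorem 1.2 provides two that are elliptic and have irrational mean index. For each such $c$, (\ref{mean}) shows that $A_c$ contains an irrational number $\alpha$. Then $P_c$ has the eigenvalue $e^{\sqrt{-1}\theta}$ with $\theta=2\pi\alpha$, and $\theta/\pi\notin\Q$. \hb

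\end{document}
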